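\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Ll}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\tilde\chi}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title[Complete stickiness without the dense alternative]{Complete stickiness of nonlocal minimal surfaces: no dense alternative, optimal domains and the critical case}
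\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deal with $s$-minimal sets in a bounded open set $\Omega$ when $s$ is small. If the exterior datum occupies less than half of the space at infinity, such sets were known to be either empty or ``topologically dense'' in $\Omega$. We prove that the second possibility never occurs, and that the minimizers are empty as soon as $\partial\Omega$ is $C^{1,\gamma}$ for some $\gamma>0$. We then characterize the domains for which this conclusion holds; among convex domains, they are exactly the $C^{1,\gamma}$ ones. In an arbitrary domain we confine the minimizers to an exponentially thin boundary layer, with the sharp rate. Finally, for data occupying exactly half of the space, we find the two thresholds that separate empty, nontrivial and full minimizers.
\end{abstract}

\maketitle

\section{Introduction}

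Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre and Savin in \cite{CRS}. Given $n\ge2$, $s\in(0,1)$ and a bounded open set $\Omega\subset\Rn$, one writes $\C E=\Rn\setminus E$ and
\[
\Ll_s(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},\qquad
\Per_s(E,\Omega):=\Ll_s(E\cap\Omega,\C E)+\Ll_s(E\setminus\Omega,\Omega\setminus E).
\]
The set $E$ is \emph{$s$-minimal} in $\Omega$ if $\Per_s(E,\Omega)$ is finite and is the least value among the sets having the same exterior datum $E_0=E\setminus\Omega$.

These minimizers tend to stick to $\partial\Omega$, as was discovered in \cite{DSV17}. For small $s$ they are governed by the quantity
\[
\alpha(E_0):=\lim_{s\to0^+}s\int_{E_0\setminus B_1}\frac{dy}{|y|^{n+s}}\in[0,\omega_n],\qquad \omega_n:=\Ha^{n-1}(\partial B_1),
\]
of \cite{DFPV}. The limit may not exist, and $\overline\alpha$, $\underline\alpha$ stand for the upper and lower limits.

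Our starting point is the classification in Section 7.4 of Bucur's thesis \cite{B}, obtained with Lombardini and Valdinoci \cite[Theorem 1.4]{BLV}. Let $\Omega$ be connected with $C^2$ boundary, and let $\overline\alpha(E_0)<\omega_n/2$. Then, for small $s$, an $s$-minimal set $E$ either is empty in $\Omega$ or is \emph{$\delta_s$-dense}. This means that $E$ meets in positive measure every ball of radius $\delta_s=e^{-c/s}$ compactly contained in $\Omega$. The second alternative, which forces wild oscillations of $\partial E$, is excluded in \cite[Theorem 1.7]{BLV} when $E_0$ leaves a portion of $\partial\Omega$ uncovered. It is left open in general, and so is the case $\alpha(E_0)=\omega_n/2$.

To our knowledge this is still the best result on complete stickiness in bounded domains. It is recalled in this form in the recent paper \cite{BL}, which treats graphs with obstacles. De Luca, Palatucci, Piccinini and Ponsiglione \cite{DPPP} have obtained a first-order $\Gamma$-expansion of $\Per_s$ as $s\to0^+$, with an exterior datum (see \cite{DNP} for the whole space). Their expansion describes the limits of minimizers in measure, also for balanced data. Convergence in measure does not decide the alternative above, because a $\delta$-dense set can have arbitrarily small volume.

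In this paper
\begin{itemize}
\item we prove complete stickiness in all $C^{1,\gamma}$ domains, wherever the datum is placed,
\item we find the optimal threshold for $\overline\alpha(E_0)$ in every bounded open set,
\item we rule out wild oscillations, for all domains and all data,
\item we classify the minimizers in the critical case.
\end{itemize}

\subsection{Statements of the main results}
We fix $R>0$ such that $\Omega\subset B_{R/2}$. We let $\tc_E:=\chi_{\C E}-\chi_E$ and
\[
\I_s^\rho[E](x):=\int_{\C B_\rho(x)}\frac{\tc_E(y)}{|x-y|^{n+s}}\,dy,\qquad \tau_s:=\I_s^R[E_0](0).
\]
The limit $\I_s[E](x)$ of $\I^\rho_s[E](x)$ as $\rho\to0^+$ is the fractional mean curvature, and $\tau_s$ is the part of it that comes from far away. Notice that
\begin{equation}\label{stau}
\liminf_{s\to0^+}s\tau_s=\omega_n-2\overline\alpha(E_0),\qquad \limsup_{s\to0^+}s\tau_s=\omega_n-2\underline\alpha(E_0).
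\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded open set with $C^{1,\gamma}$ boundary, $\gamma\in(0,1]$. There exists $\Lambda=\Lambda(\Omega,\gamma,R)$ such that, for every $s\in(0,\gamma/2]$, every $E_0\subset\C\Omega$ and every $s$-minimal set $E$ in $\Omega$ with datum $E_0$,
\[
\tau_s>\Lambda\ \Longrightarrow\ E\cap\Omega=\emptyset,\qquad\qquad \tau_s<-\Lambda\ \Longrightarrow\ \Omega\subset E.
\]
In particular, for all small $s$, we have $E\cap\Omega=\emptyset$ if $\overline\alpha(E_0)<\omega_n/2$, and $\Omega\subset E$ if $\underline\alpha(E_0)>\omega_n/2$.
\end{theorem}

Some hypothesis on $\Omega$ is needed, and we can say exactly which one. Write $P_s(\Omega):=\Ll_s(\Omega,\C\Omega)$ and define the Cheeger-type constants
\[
h_s(\Omega):=\sup_{A\subset\Omega,\ |A|>0}\frac{\Ll_s(A,\C\Omega)-\Ll_s(A,\Omega\setminus A)}{|A|},\qquad
\kappa(\Omega):=\limsup_{s\to0^+}s\,h_s(\Omega),
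\]
with $h_s(\Omega):=+\infty$ if $P_s(\Omega)=+\infty$. The choice $A=\Omega$ shows that $\kappa(\Omega)\ge\omega_n$. For Lipschitz $\Omega$ we also consider the largest fractional mean curvature of the boundary,
\[
H_s(\Omega):=\sup\big\{\I_s[\Omega](p)\ \big|\ \Omega\text{ has an exterior tangent ball at }p\in\partial\Omega\big\}.
\]

\begin{theorem}\label{optimal}
Let $\Omega$ be any bounded open set, and let $\alpha_*:=\omega_n-\kappa(\Omega)/2\in[-\infty,\omega_n/2]$.
\begin{enumerate}
\item[(i)] If $\overline\alpha(E_0)<\alpha_*$, then for all small $s$ every $s$-minimal set with datum $E_0$ is empty in $\Omega$.
\item[(ii)] For every $a\in[0,\omega_n]$ with $a>\alpha_*$, there are a datum with $\alpha(E_0)=a$ and a sequence $s_k\to0^+$ such that $s_k$-minimal sets exist and none of them is empty in $\Omega$.
\item[(iii)] If $\Omega$ is Lipschitz, then $H_s(\Omega)\le h_s(\Omega)$ for all $s\in(0,1)$, and
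\[
h_s(\Omega)\le H_s(\Omega)+C(\Omega)\qquad\text{for all }s\in(0,1/2].
\]
\end{enumerate}
\end{theorem}

Thus every datum with $\overline\alpha(E_0)<\omega_n/2$ produces complete stickiness if and only if $\kappa(\Omega)=\omega_n$. For a Lipschitz domain, this happens if and only if $\limsup_{s\to0^+}sH_s(\Omega)=\omega_n$. In the convex case the criterion reduces to the hypothesis of Theorem \ref{main}.

\begin{corollary}\label{convex}
Let $\Omega$ be a bounded convex open set whose boundary is not $C^{1,\gamma}$ for any $\gamma>0$. If $E_0\supset B_R\setminus\Omega$, then for every $s\in(0,1)$ no $s$-minimal set with datum $E_0$ is empty in $\Omega$.
\end{corollary}

So Theorem \ref{main} fails for a cube. It also fails for a $C^1$ convex domain whose boundary contains a piece of the graph of $|x'|/|\log|x'||$ around $x'=0$. However, the failure can only take place very close to $\partial\Omega$.

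\begin{theorem}\label{layer}
Let $\Omega$ be any bounded open set and $\overline\alpha(E_0)<\omega_n/2$. Let $E_s$ be $s$-minimal in $\Omega$ with datum $E_0$, and let $\varrho_s:=\sup\{\dist(x,\partial\Omega)\mid x\in\Omega\cap\overline{E_s}\}$, with $\sup\emptyset=0$. Then
\begin{equation}\label{rate}
\limsup_{s\to0^+}\varrho_s^{\,s}\le\frac{\omega_n}{2(\omega_n-\overline\alpha(E_0))}<1 .
\end{equation}
For every $a\in[0,\omega_n/2)$ there are a connected $\Omega$ and a datum with $\alpha(E_0)=a$ for which the first inequality is an equality.
\end{theorem}

In particular, for small $s$ the sets $E_s$ are not $\delta_s$-dense, whatever the domain. In fact, oscillations can be excluded with no hypothesis on the datum.

\begin{theorem}\label{uniform}
There are $c,C>0$ depending only on $n$ with the following property. If $s\le\frac1{20n}$, $E$ is $s$-minimal in $B_r(x)$ and $x\in\partial E$, then each of $E\cap B_r(x)$ and $B_r(x)\setminus E$ contains a ball of radius $cr$, and $\Per(E,B_{r/2}(x))\le Cr^{n-1}$.
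\end{theorem}

For fixed $s$ these estimates are due to \cite{CRS} and \cite{CSV}. The behaviour of the clean ball constant as $s\to0^+$ is a question raised in \cite[Section 7.4]{B}. Perimeter bounds that do not degenerate as $s\to0^+$ were found by Tsiamis \cite{T} for stable surfaces, so we do not claim that part as new; we include a short proof for minimizers.

It remains to understand the case of bounded $\tau_s$. For $s\in[0,1)$, $x\in\Omega$ and $A\subset\Omega$ let
\[
V_s(x):=\int_{\C\Omega}\tc_{E_0}(y)\Big(\frac1{|x-y|^{n+s}}-\frac{\chi_{\C B_R}(y)}{|y|^{n+s}}\Big)dy,\qquad
\F_s(A):=\Ll_s(A,\Omega\setminus A)+\int_AV_s .
\]
Up to the normalization, $\F_0$ is the first-order limit of \cite{DPPP}. With $A$ ranging over the subsets of $\Omega$ of positive measure, we define
\[
\lambda^+:=\sup_{A}\frac{-\F_0(A)}{|A|},\qquad \lambda^-:=\inf_A\frac{\F_0(\Omega\setminus A)-\F_0(\Omega)}{|A|}.
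\]

\begin{theorem}\label{critical}
Let $\Omega$ be as in Theorem \ref{main} and let $E_0\subset\C\Omega$ be arbitrary. Then $-\infty<\lambda^-\le\lambda^+<+\infty$. Let $s_k\to0^+$ be such that $\tau_{s_k}\to\tau\in[-\infty,+\infty]$, and let $E_k$ be $s_k$-minimal in $\Omega$ with datum $E_0$.
\begin{enumerate}
\item[(i)] If $\tau>\lambda^+$, then $E_k\cap\Omega=\emptyset$ for large $k$.
\item[(ii)] If $\tau<\lambda^-$, then $\Omega\subset E_k$ for large $k$.
\item[(iii)] If $\tau$ is finite then, up to a subsequence, $E_k\cap\Omega$ converges in measure to a minimizer $A$ of $\F_0+\tau|\cdot|$, and $\partial E_k\to\partial A$ locally in $\Omega$ in the Hausdorff sense. Moreover, $|A|>0$ if $\tau<\lambda^+$, and $|A|<|\Omega|$ if $\tau>\lambda^-$.
\end{enumerate}
\end{theorem}

The convergence in measure in (iii) is essentially contained in \cite{DPPP}. The new points are the exact statements (i) and (ii), whose thresholds are sharp by (iii), and the convergence of the boundaries. The existence of $\alpha(E_0)$ is not required, since $\tau_{s_k}$ always converges along a subsequence.

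\begin{remark}
All three behaviours occur when $\alpha(E_0)=\omega_n/2$. For $E_0=\big(\{x_n<0\}\cup(B_{R'}\setminus B_R)\big)\setminus\Omega$ we have $\tau_s\to-\omega_n\log(R'/R)$. Hence, by Theorem \ref{main}, the minimizers fill $\Omega$ if $R'$ is large and $s$ is small. The complementary datum gives empty minimizers, and a half-space whose boundary cuts $\Omega$ is a nontrivial minimizer \cite{CRS}.

We leave two points open. At the endpoints $\tau=\lambda^\pm$ we prove (iii), but we do not decide whether $E_k$ is exactly empty or full. Also, we do not know whether $\kappa(\Omega)$ can take values other than $\omega_n$ and $+\infty$.
\end{remark}

The proofs in \cite{B,BLV} slide a ball and use the Euler--Lagrange equation, so they need a ball free from $E$ to start with. We compare energies instead. In a ball the comparison follows from the isoperimetric inequality (Section \ref{sec2}). In a general domain we glue, by a partition of unity, nonlocal calibrations of the kind introduced by Cabr\'e \cite{Ca} and Pagliari \cite{P} (Sections \ref{sec3} and \ref{sec4}). A related link between nonlocal mean convexity and one-sided minimality is studied in \cite{CN}. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{uniform} and \ref{critical}.

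\subsection{Notations and known facts}
\begin{itemize}
\item Sets are measurable and are identified up to null sets. We let $\overline E$ be the set of points $x$ with $|E\cap B_r(x)|>0$ for all $r>0$, and $\partial E:=\overline E\cap\overline{\C E}$. The classical perimeter is denoted by $\Per$.
\item For an even kernel $k\ge0$ we write $\Ll_k(A,B):=\int_A\int_Bk(x-y)\,dy\,dx$. We let $K_s(z):=|z|^{-n-s}$.
\item If $E$ is $s$-minimal in $\Omega$, so is $\C E$, and both are $s$-minimal in every open subset of $\Omega$. By the direct method, minimizers exist whenever some competitor has finite energy.
\item We use the fractional isoperimetric inequality \cite{AL,FS}: if $|F|<\infty$, then
\begin{equation}\label{iso}
P_s(F)\ge P_s(B_1)\big(|F|/|B_1|\big)^{\frac{n-s}n}.
\end{equation}
\item If $B$ is a ball of radius $r$ and $p\in\partial B$, then
\begin{equation}\label{cap}
0\le\int_{\partial B_t(p)}\tc_B\,d\Ha^{n-1}\le C(n)\,\frac{t^n}r\qquad\text{for all }t>0 .
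\end{equation}
If such a ball lies in $\C\Omega$, then $\tc_\Omega+\tc_B\ge0$. Hence $\I_s[\Omega](p)$ exists in $(-\infty,+\infty]$ by monotone convergence, and $H_s(\Omega)$ is well defined.
\item The constants $c,C$ may change from line to line. They do not depend on $s$ unless we say so.
\end{itemize}

\section{The contribution from infinity and a stickiness criterion}\label{sec2}

For $x\in B_{R/2}$ and $|y|\ge R$ we have $|K_s(x-y)-K_s(y)|\le C|y|^{-n-1}$. Since $2\chi_{\C E_0}=1+\tc_{E_0}$, it follows that
\begin{equation}\label{far}
\Big|\,2\int_{\C E_0\setminus B_R}K_s(x-y)\,dy-\frac{\omega_n}s-\tau_s\Big|\le C(n,R)\qquad\text{for all }x\in\Omega,\ s\in(0,1).
\end{equation}
The next lemma says that stickiness is decided by comparing an integral of this type with $h_s(\Omega)$.

\begin{lemma}\label{crit}
Let $E$ be $s$-minimal in a bounded open set $\Omega$, and let $g(x):=2\int_{\C E\setminus\Omega}K_s(x-y)\,dy$.
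\begin{enumerate}
\item[(i)] If $|E\cap\Omega|>0$, then $\inf_\Omega g\le h_s(\Omega)$.
\item[(ii)] If $|E\cap\Omega|=0$, then $h_s(\Omega)\le\sup_\Omega g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $P_s(\Omega)<\infty$. Let $A:=E\cap\Omega$. Comparing $E$ with $E\setminus A$ we get $\Ll_s(A,\C E)\le\Ll_s(A,E\setminus\Omega)$, that is
\[
\Ll_s(A,\Omega\setminus A)+\Ll_s(A,\C E\setminus\Omega)\le\Ll_s(A,\C\Omega)-\Ll_s(A,\C E\setminus\Omega).
\]
All the terms are finite, and therefore $\int_Ag\le h_s(\Omega)|A|$.

(ii) We may assume that $g$ is bounded. Then $P_s(\Omega)=\Per_s(E,\Omega)+\frac12\int_\Omega g<\infty$. For $A\subset\Omega$, comparing $E$ with $E\cup A$ gives
\[
\Ll_s(A,E)\le\Ll_s(A,\Omega\setminus A)+\Ll_s(A,\C E\setminus\Omega).
\]
Adding $\Ll_s(A,\C E\setminus\Omega)$ to both sides, we find $\Ll_s(A,\C\Omega)-\Ll_s(A,\Omega\setminus A)\le\int_Ag$.
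\end{proof}

For a ball, $h_s$ is the fractional Cheeger constant of \cite{BLP}. This allows us to improve the trivial bound $\I_s^r\le\omega_nr^{-s}/s$ by a factor of order $s$.

\begin{prop}\label{tail}
Let $s\in(0,1)$ and let $E$ be $s$-minimal in $B_r(x)$. If $|E\cap B_r(x)|>0$, then
\[
\I_s^r[E](x)\le4n\omega_nr^{-s}.
\]
If $|B_r(x)\setminus E|>0$, then $\I_s^r[E](x)\ge-4n\omega_nr^{-s}$.
\end{prop}

\begin{proof}
It suffices to prove the first claim with $x=0$ and $r=1$. We may take $s\le1/2$, since otherwise the trivial bound is enough. For $A\subset B_1$, inequality \eqref{iso} gives $P_s(B_1\setminus A)\ge P_s(B_1)|B_1\setminus A|/|B_1|$. Thus
\[
\Ll_s(A,\C B_1)-\Ll_s(A,B_1\setminus A)=P_s(B_1)-P_s(B_1\setminus A)\le\frac{P_s(B_1)}{|B_1|}|A|.
\]
Since $\int_{\C B_1}K_s(z-y)\,dy\le\frac{\omega_n}s(1-|z|)^{-s}$ for $z\in B_1$, we deduce that
\[
h_s(B_1)=\frac{P_s(B_1)}{|B_1|}\le\frac{\omega_n}s\Big(1+n\int_0^1(t^{-s}-1)\,dt\Big)\le\frac{\omega_n}s+2n\omega_n .
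\]
On the other hand, for $z\in B_1$ convexity gives
\[
|z-y|^{-n-s}\ge(|y|+1)^{-n-s}\ge|y|^{-n-s}-(n+s)|y|^{-n-s-1}.
\]
Hence the function $g$ of Lemma \ref{crit}, for the domain $B_1$, satisfies
\[
g(z)\ge\frac{\omega_n}s+\I_s^1[E](0)-2\omega_n\frac{n+s}{1+s}\ge\frac{\omega_n}s+\I_s^1[E](0)-2n\omega_n .
\]
We conclude by Lemma \ref{crit}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer}]
Let $B_d(x)\subset\Omega$. By \eqref{far},
\begin{equation}\label{split}
\begin{aligned}
\I_s^d[E_s](x)&=2\int_{\C E_s\setminus B_d(x)}K_s(x-y)\,dy-\frac{\omega_n}sd^{-s}\\
&=2\int_{(B_R\setminus E_s)\setminus B_d(x)}K_s(x-y)\,dy+\frac{\omega_n}s+\tau_s-\frac{\omega_n}sd^{-s}+O(1).
\end{aligned}
\end{equation}
If $|E_s\cap B_d(x)|>0$, we drop the last integral and use Proposition \ref{tail} to obtain
\begin{equation}\label{radius}
\omega_n+s\tau_s-Cs\le\omega_n(1+4ns)\,d^{-s}.
\end{equation}
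Taking $x\in\Omega\cap\overline{E_s}$ and $d=\dist(x,\partial\Omega)$, and recalling \eqref{stau}, we get \eqref{rate}.

To prove sharpness, consider the horn $\Omega:=\{0<x_n<1,\ |x'|<x_n^2\}$ and let $R=4$. Let $\Gamma$ be a cone with $\Ha^{n-1}(\Gamma\cap\partial B_1)=a$, and let $E_0:=(B_R\cup\Gamma)\setminus\Omega$. Then $\alpha(E_0)=a$, and minimizers exist because $E_0\cup\Omega$ has finite energy.

Let $x=te_n$ with $t\le1/2$. Then $d:=\dist(x,\partial\Omega)\in[t^2/4,t^2]$, and for $\rho\le4$
\[
|\Omega\cap B_\rho(x)|\le C\rho(t+\rho)^{2n-2}\le C(\rho\,d^{n-1}+\rho^{n+1}).
\]
Summing over dyadic annuli, we obtain $\int_{\Omega\setminus B_d(x)}K_s(x-y)\,dy\le Cd^{-s}$ for $s\le1/2$. Notice that $B_R\setminus E_s\subset\Omega$. Hence, if $|B_d(x)\setminus E_s|>0$, formula \eqref{split} and the second claim of Proposition \ref{tail} give
\[
(\omega_n-Cs)\,d^{-s}\le\omega_n+s\tau_s+Cs=2(\omega_n-a)+o(1).
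\]
Now fix $0<\theta<\frac{\omega_n}{2(\omega_n-a)}$ and, for small $s$, choose $t$ so that $d^s=\theta$. The last inequality then fails for small $s$. So $B_d(x)\subset E_s$, and $\varrho_s^{\,s}\ge\theta$.
\end{proof}

\begin{remark}
A bounded $C^2$ domain is a union of balls of a fixed radius $d$. When $\overline\alpha(E_0)<\omega_n/2$, inequality \eqref{radius} fails for this $d$ and small $s$. Therefore this section already gives complete stickiness in the setting of \cite{B,BLV}.
\end{remark}

\section{Complete stickiness in $C^{1,\gamma}$ domains}\label{sec3}

Here we estimate $h_s(\Omega)$ by a calibration. We set it up in Lipschitz domains and in their small enlargements, since this will be needed in Section \ref{sec4}.

Let $\Omega$ be bounded and Lipschitz. We can find $M\ge1$, a radius $r_0<\min\{1,R/2\}$, points $p_1,\dots,p_N\in\partial\Omega$, unit vectors $e_i$ and $M$-Lipschitz functions $u_i:e_i^\perp\to\R$ with the following properties. The balls $B_{r_0/2}(p_i)$ cover $\partial\Omega$, and $\Omega$ coincides with $\{x\cdot e_i<u_i(x')\}$ in $B_{(M+6)r_0}(p_i)$, where $x'$ is the projection of $x$ on $e_i^\perp$.

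We fix Lipschitz functions $\psi_0,\dots,\psi_N\ge0$ on $\Rn$ such that
\[
\sum_{i=0}^N\psi_i^2=1,\qquad \operatorname{supp}\psi_i\subset B_{r_0}(p_i)\ \text{ for }i\ge1,\qquad\psi_0=0\ \text{ on }\bigcup_iB_{r_0/2}(p_i).
\]
Let $\Omega_0:=\Omega$, and $\Omega_\eps:=\{\dist(\cdot,\Omega)<\eps\}$ for $\eps>0$. If $\eps\ge0$ is small, then $\psi_0=0$ on $\partial\Omega_\eps$. Also, in $B_{(M+5)r_0}(p_i)$ the set $\Omega_\eps$ coincides with $\{v_i>0\}$, where
\begin{equation}\label{supconv}
v_i(x):=u_i^\eps(x')-x\cdot e_i,\qquad u_i^\eps(x'):=\max_{|z'|\le\eps}\Big(u_i(x'+z')+\sqrt{\eps^2-|z'|^2}\Big).
\end{equation}
The function $u_i^\eps$ is $M$-Lipschitz. For $x\in B_{r_0}(p_i)$ and small $\eps$ we have $|v_i(x)|\le(M+2)r_0$. Hence the vertical projection
\[
\pi_i(x):=x+v_i(x)e_i
\]
belongs to $\partial\Omega_\eps$, and $B_{r_0}(\pi_i(x))\subset B_{(M+4)r_0}(p_i)$.

\begin{lemma}\label{calib}
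Let $U=\Omega_\eps$ with $\eps\ge0$ small. Let $k\ge0$ be an even bounded kernel vanishing outside $B_{r_0}$, and let $I_k(p):=\int\tc_U(p+z)k(z)\,dz$. Then for every $A\subset U$
\[
\Ll_k(A,\C U)\le\Ll_k(A,U\setminus A)+\sum_{i=1}^N\int_A\psi_i(x)^2I_k(\pi_i(x))\,dx+C|A|\int|z|k(z)\,dz,
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Define
\[
\zeta(x,y):=\sum_{i=1}^N\psi_i(x)\psi_i(y)\sign\big(v_i(x)-v_i(y)\big).
\]
This function is antisymmetric, and $|\zeta|\le1$ by the Cauchy--Schwarz inequality.

Let $x\in U$ and $y\in\C U$. In each nonzero term of the sum we have $v_i(x)>0\ge v_i(y)$. Moreover $\psi_0(x)\le C|x-y|$, because the segment from $x$ to $y$ meets $\partial U$. Therefore
\[
\zeta(x,y)=\sum_{i\ge1}\psi_i(x)\psi_i(y)\ge1-\psi_0(x)^2-C|x-y|\ge1-C|x-y|.
\]
By antisymmetry, $A\times A$ does not contribute to the following integral. Using $\zeta\ge-1$ on $A\times(U\setminus A)$, we get
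\begin{equation}\label{cal1}
\int_A\int_{\Rn}\zeta(x,y)k(x-y)\,dy\,dx\ge\Ll_k(A,\C U)-\Ll_k(A,U\setminus A)-C|A|\int|z|k(z)\,dz .
\end{equation}
On the other hand, $v_i(x+z)-v_i(x)=v_i(\pi_i(x)+z)$. Hence, if $x\in B_{r_0}(p_i)$,
\[
\sign\big(v_i(x)-v_i(x+z)\big)=\tc_U(\pi_i(x)+z)\qquad\text{for a.e. }z\in B_{r_0}.
\]
Replacing $\psi_i(y)$ with $\psi_i(x)$ costs at most $C|x-y|$, so that
\[
\int_{\Rn}\zeta(x,y)k(x-y)\,dy\le\sum_{i\ge1}\psi_i(x)^2I_k(\pi_i(x))+C\int|z|k(z)\,dz .
\]
This and \eqref{cal1} give the claim.
\end{proof}

\begin{corollary}\label{star}
Let $\partial\Omega$ be $C^{1,\gamma}$. There is $C=C(\Omega,\gamma)$ such that, for every radial kernel $k\ge0$ vanishing outside $B_{r_0}$ and every $A\subset\Omega$,
\[
\Ll_k(A,\C\Omega)\le\Ll_k(A,\Omega\setminus A)+C|A|\int|z|^\gamma k(z)\,dz .
\]
\end{corollary}

\begin{proof}
By monotone convergence we may take $k$ bounded. For $p\in\partial\Omega$ and $t<r_0$, the set $\partial\Omega\cap B_{2t}(p)$ lies within distance $Ct^{1+\gamma}$ of the tangent plane at $p$. Hence
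\[
\Big|\int_{\partial B_t(p)}\tc_\Omega\,d\Ha^{n-1}\Big|\le Ct^{n-1+\gamma},
\]
and so $I_k(p)\le C\int|z|^\gamma k$. We apply Lemma \ref{calib} with $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Corollary \ref{star} with $k=K_s\chi_{B_{r_0}}$, and observe that the rest of the kernel has integral $\omega_nr_0^{-s}/s$. For $s\le\gamma/2$ this gives
\[
h_s(\Omega)\le\frac{C}{\gamma-s}+\frac{\omega_nr_0^{-s}}s\le\frac{\omega_n}s+C .
\]
If $|E\cap\Omega|>0$, Lemma \ref{crit}(i) and \eqref{far} imply that
\begin{equation}\label{key}
\frac{\omega_n}s+\tau_s-C(n,R)\le h_s(\Omega).
\end{equation}
Hence $\tau_s\le\Lambda$, for a suitable $\Lambda=\Lambda(\Omega,\gamma,R)$. The second implication follows by passing to $\C E$, which changes the sign of $\tau_s$. The last claim follows from \eqref{stau}.
\end{proof}

\section{The optimal hypothesis on the domain}\label{sec4}

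\begin{proof}[Proof of Theorem \ref{optimal}, (i) and (ii)]
Inequality \eqref{key} holds in every bounded open set, whenever $|E\cap\Omega|>0$. If this happens along a sequence $s_k\to0^+$, then \eqref{stau} yields $2\omega_n-2\overline\alpha(E_0)\le\kappa(\Omega)$. This proves (i).

For (ii), let $E_0:=(B_R\cup\Gamma)\setminus\Omega$, where $\Gamma$ is a cone with $\Ha^{n-1}(\Gamma\cap\partial B_1)=a$. Minimizers exist, since $E_0\cup\Omega$ has finite energy. If one of them is empty in $\Omega$, then Lemma \ref{crit}(ii) and \eqref{far} give
\[
s\,h_s(\Omega)\le\omega_n+s\tau_s+Cs=2(\omega_n-a)+o(1).
\]
Since $2(\omega_n-a)<\kappa(\Omega)$, this fails along some sequence $s_k\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}, (iii)]
We divide the argument into three steps.

\smallskip\noindent\textbf{Step 1. The inequality $H_s\le h_s$.}
This is a version of Cabr\'e's proof \cite{Ca} of the Euler--Lagrange inequality. Let $B_r(q)$ be an exterior tangent ball at $p\in\partial\Omega$. Shrinking it, we may suppose that its closure meets $\overline\Omega$ only at $p$. For $t>0$ the set $A:=\Omega\cap B_{r+t}(q)$ has positive measure, and it shrinks to $\{p\}$ as $t\to0^+$.

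Let $0<\delta<\rho$, $k:=K_s\chi_{B_\rho\setminus B_\delta}$ and $\zeta(x,y):=\sign(|x-q|-|y-q|)$. This function is antisymmetric, is at most $1$, and equals $-1$ on $A\times(\Omega\setminus A)$. Also, $\zeta(x,\cdot)=-\tc_B$ a.e., where $B=B_{|x-q|}(q)$. So by \eqref{cap}
\[
\Ll_k(A,\C\Omega)-\Ll_k(A,\Omega\setminus A)\ge\int_A\int_{\Rn}\zeta(x,y)k(x-y)\,dy\,dx\ge-\frac{C\rho^{1-s}}{r(1-s)}|A| .
\]
For the kernel $k':=K_s\chi_{\C B_\rho}$ we have
\[
\Ll_{k'}(A,\C\Omega)-\Ll_{k'}(A,\Omega\setminus A)\ge\Ll_{k'}(A,\C\Omega)-\Ll_{k'}(A,\Omega)=\int_A\I_s^\rho[\Omega].
\]
We add the two inequalities and let $\delta\to0^+$, recalling that $P_s(\Omega)<\infty$. We obtain
\[
h_s(\Omega)\ge\frac1{|A|}\int_A\I_s^\rho[\Omega]-\frac{C\rho^{1-s}}{r(1-s)} .
\]
The function $\I_s^\rho[\Omega]$ is continuous. Letting $t\to0^+$ and then $\rho\to0^+$, we get $h_s(\Omega)\ge\I_s[\Omega](p)$.

\smallskip\noindent\textbf{Step 2. The curvature of $\Omega_\eps$.}
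From now on $s\le1/2$ and $H:=H_s(\Omega)<\infty$. We regularize by supconvolution, as in \cite{DSV16}. Let $U:=\Omega_\eps$ with $\eps>0$ small, and put
\[
b:=\frac{\omega_nr_0^{-s}}s,\qquad k_\delta:=K_s\chi_{B_{r_0}\setminus B_\delta}.
\]
Given $p\in\partial U$, take $q\in\partial\Omega$ with $|p-q|=\eps$. Then
\[
B_\eps(q)\subset U\qquad\text{and}\qquad\Omega+(p-q)\subset U.
\]
The first inclusion and \eqref{cap} show that $I_{k_\delta}(p)\le C/\eps$, uniformly in $p$ and $\delta$.

Suppose now that $U$ has an exterior tangent ball at $p$. By the second inclusion, $\Omega$ has one at $q$, and $\I_s^\delta[U](p)\le\I_s^\delta[\Omega](q)$. Since $\I_s^{r_0}[U](p)\ge b-2|U|r_0^{-n-1}$, we get
\begin{equation}\label{pointwise}
\limsup_{\delta\to0^+}I_{k_\delta}(p)=\limsup_{\delta\to0^+}\big(\I_s^\delta[U](p)-\I_s^{r_0}[U](p)\big)\le H-b+C_1,
\end{equation}
with $C_1=C_1(\Omega)$.

We may assume that $H-b+C_1\ge0$. Indeed, at a point of $\partial\Omega$ with a supporting half-space, the curvature is at least $\omega_n(\operatorname{diam}\Omega)^{-s}/s\ge b-C$.

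The maximum in \eqref{supconv} is attained where $|z'|\le\eps M/\sqrt{1+M^2}$, because $u_i$ is $M$-Lipschitz. Hence $u_i^\eps$ is semiconvex. By Alexandrov's theorem it has a second-order Taylor expansion almost everywhere, and at the corresponding points $U$ has an exterior tangent ball. Therefore \eqref{pointwise} holds at $p=\pi_i(x)$ for a.e. $x\in B_{r_0}(p_i)$.

\smallskip\noindent\textbf{Step 3. The inequality $h_s\le H_s+C$.}
We apply Lemma \ref{calib} with $k=k_\delta$ and let $\delta\to0^+$. The upper bound $I_{k_\delta}\le C/\eps$ allows us to use Fatou's lemma, together with \eqref{pointwise}. Then we add the interactions at distance at least $r_0$, which contribute at most $b$ per unit volume. We obtain
\[
\Ll_s(A',\C\Omega_\eps)\le\Ll_s(A',\Omega_\eps\setminus A')+(H+C)|A'|\qquad\text{for all }A'\subset\Omega_\eps,
\]
with $C$ independent of $\eps$. Given $A\subset\Omega$, we choose $A':=A\cup(\Omega_\eps\setminus\Omega)$ and find
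\[
\Ll_s(A,\C\Omega_\eps)\le\Ll_s(A,\Omega\setminus A)+\Ll_s(\Omega_\eps\setminus\Omega,\Omega)+(H+C)\big(|A|+|\Omega_\eps\setminus\Omega|\big).
\]
Since $|\partial\Omega|=0$ and $P_s(\Omega)<\infty$, letting $\eps\to0^+$ proves that $h_s(\Omega)\le H+C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Suppose that, for some $s$, a minimizer is empty in $\Omega$. Since $E_0\supset B_R\setminus\Omega$, the function $g$ of Lemma \ref{crit} is bounded in $\Omega$. Thus $H_s(\Omega)\le h_s(\Omega)<\infty$. We show that this forces $\partial\Omega\in C^{1,s}$. Here the constants may depend on $s$.

Locally, $\Omega=\{x_n<u(x')\}$ with $u$ concave and Lipschitz. Let $p=(p',u(p'))$, and let $\ell\ge u$ be an affine function touching $u$ at $p'$. Then $\Pi:=\{x_n<\ell(x')\}$ contains $\Omega$, and
\[
2\int_{\Pi\setminus\Omega}\frac{dy}{|y-p|^{n+s}}=\I_s[\Omega](p)\le H_s(\Omega).
\]
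Hence the convex function $w:=\ell-u\ge0$ satisfies, for small $r$,
\[
\int_{B'_r(p')}w\le|(\Pi\setminus\Omega)\cap B_{Cr}(p)|\le Cr^{n+s}.
\]
If $|x'-p'|=r/2$, Jensen's inequality bounds $w(x')$ by the average of $w$ on $B'_{r/2}(x')$. So
\[
0\le\ell(x')-u(x')\le C|x'-p'|^{1+s}.
\]
This holds locally uniformly in $p'$, and therefore $u\in C^{1,s}$, against the hypothesis.
\end{proof}

\section{Estimates that are uniform for small $s$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{uniform}]
We take $x=0$ and $r=1$. All constants in this proof depend only on $n$.

\smallskip\noindent\textbf{Step 1. Density.}
Let $\rho:=e^{-20n}$. Proposition \ref{tail}, applied in $B_\rho$ and in $B_1$, gives
\[
\omega_n\frac{\rho^{-s}-1}s-2\rho^{-n-s}|E\cap B_1|\le\I_s^\rho[E](0)-\I_s^1[E](0)\le8n\omega_n\rho^{-s}.
\]
As $20ns\le1$, we have $(1-\rho^s)/s\ge10n$. Multiplying by $\rho^s$, we find $|E\cap B_1|\ge n\omega_n\rho^n$. By scaling and by passing to the complement,
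\begin{equation}\label{dens}
\min\big\{|E\cap B_t(y)|,\,|B_t(y)\setminus E|\big\}\ge ct^n\qquad\text{if }y\in\partial E\text{ and }B_t(y)\subset B_1 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Perimeter.}
We follow the method of \cite{CSV}, using Proposition \ref{tail} to control the far field. By scaling and covering, it is enough to show that $\Per(E,B_2)\le C$ when $E$ is $s$-minimal in $B_6$. We may suppose that both $E$ and $\C E$ have positive measure in $B_6$, so that $|\I_s^6[E](0)|\le C$. Then the function
\[
T(x):=\int_{\C B_5}\tc_E(y)K_s(x-y)\,dy
\]
satisfies $|T(x)|\le C(5-|x|)^{-1/2}$ in $B_5$, and $\|T\|_{C^2(B_4)}\le C$.

The set $A:=E\cap B_5$ minimizes
\[
\G(F):=\Ll_s(F,B_5\setminus F)+\int_FT
\]
among all $F\subset B_5$, since $\G$ differs from the $s$-perimeter in $B_5$ by a constant. From $\G(A)\le\G(\emptyset)=0$ we get $\Ll_s(A,B_5\setminus A)\le C$.

Fix $\varphi\in C_c^\infty(B_4)$ with $\varphi=1$ in $B_3$, and a unit vector $e$. For small $|t|$, the map $\Phi_t(x):=x+t\varphi(x)e$ is a diffeomorphism of $B_5$ with Jacobian $J_t=1+t\partial_e\varphi$. For $A_t:=\Phi_t(A)$,
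\[
\G(A_t)=\int_A\int_{B_5\setminus A}\frac{J_t(x)J_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{n+s}}\,dy\,dx+\int_AT(\Phi_t(x))J_t(x)\,dx .
\]
The second derivatives in $t$ of the two integrands are bounded by $CK_s(x-y)$ and by $C$, respectively. Hence $\G(A_t)+\G(A_{-t})-2\G(A)\le Ct^2$. By minimality, $\G(A_t)-\G(A)\le Ct^2$.

We now use minimality again, in the identity
\[
\G(A\cup A_t)+\G(A\cap A_t)+2\Ll_s(A_t\setminus A,A\setminus A_t)=\G(A)+\G(A_t).
\]
It follows that $|A_t\setminus A|\,|A\setminus A_t|\le Ct^2$. Moreover,
\[
\big||A_t\setminus A|-|A\setminus A_t|\big|=\big||A_t|-|A|\big|\le C|t|.
\]
These two bounds imply $|A_t\triangle A|\le C|t|$. Since $A_t=E+te$ in $B_2$, and $e$ is arbitrary, we conclude that $\Per(E,B_2)\le C$.

\smallskip\noindent\textbf{Step 3. Clean balls.}
Let $\delta<1/20$, and take a maximal family of disjoint balls of radius $\delta$ centered on $\partial E\cap B_{1/3}$. By \eqref{dens} and the relative isoperimetric inequality, $E$ has perimeter at least $c\delta^{n-1}$ in each of them. By Step 2, there are at most $C\delta^{1-n}$ such balls.

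The concentric balls of radius $3\delta$ cover the set $\{y\in B_{1/4}\mid\dist(y,\partial E)<\delta\}$, which therefore has measure at most $C\delta$. But $|E\cap B_{1/4}|\ge c$. So, for a small dimensional $\delta$, some density point $y\in B_{1/4}$ of $E$ has $B_\delta(y)\cap\partial E=\emptyset$. As the ball is connected, $B_\delta(y)\subset E$. The same argument applies to $\C E$.
\end{proof}

\section{The critical case}\label{sec6}

In this section $\partial\Omega$ is $C^{1,\gamma}$, and the datum $E_0$ is fixed. For $A\subset\Omega$ and $s\in(0,1)$, the definitions give
\begin{equation}\label{ident}
\Per_s(E_0\cup A,\Omega)=\Per_s(E_0,\Omega)+\F_s(A)+\tau_s|A| .
\end{equation}
For $s\in[0,1/2]$ we have $|V_s|\le C\dist(\cdot,\partial\Omega)^{-1/2}$. Hence $V_s\to V_0$ in $L^1(\Omega)$ as $s\to0^+$.

To obtain exact stickiness we need to compare $\F_s$ with $\F_0$ up to an error which is small \emph{relative to $|A|$}, also for tiny sets close to $\partial\Omega$. The point is that $K_s-K_0$ is itself an admissible kernel in Corollary \ref{star}.

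\begin{lemma}\label{relative}
There are $C>0$ and $\eta(s)\to0$ as $s\to0^+$ such that, for every $A\subset\Omega$,
\[
\F_0(A)\ge-C|A|\qquad\text{and}\qquad\F_s(A)\ge\F_0(A)-\eta(s)|A| .
\]
\end{lemma}

\begin{proof}
Write
\[
V_s(x)=\int_{B_{r_0}(x)\setminus\Omega}\tc_{E_0}(y)K_s(x-y)\,dy+W_s(x).
\]
The integrand defining $W_s$ is bounded, and is $O(|y|^{-n-1})$ at infinity, uniformly in $x\in\Omega$ and $s\in[0,1/2]$. Thus $W_0$ is bounded and $W_s\to W_0$ uniformly in $\Omega$.

With $k:=K_0\chi_{B_{r_0}}$, Corollary \ref{star} gives
\[
\F_0(A)\ge\Ll_k(A,\Omega\setminus A)-\Ll_k(A,\C\Omega)-\|W_0\|_{L^\infty}|A|\ge-C|A| .
\]
For the second claim we may assume that $\F_s(A)<\infty$. Then $\F_0(A)<\infty$ too. The kernel $k:=(K_s-K_0)\chi_{B_{r_0}}$ is radial, and it is nonnegative because $r_0<1$. Also, $K_s\to K_0$ uniformly on $\{r_0\le|z|\le R\}$. Therefore, with $o(1)$ independent of $A$,
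\[
\F_s(A)-\F_0(A)\ge\Ll_k(A,\Omega\setminus A)-\Ll_k(A,\C\Omega)-o(1)|A|\ge-\Big(C\int|z|^\gamma k(z)\,dz+o(1)\Big)|A| .
\]
To conclude, we notice that $\int|z|^\gamma k\le\omega_n\big(\frac1{\gamma-s}-\frac1\gamma\big)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Lemma \ref{relative} gives $\lambda^+<+\infty$. Replacing $E_0$ with $\C E_0\setminus\Omega$ changes the signs of $V_s$ and $\tau_s$. It thus turns $\F_0(A)$ into $\F_0(\Omega\setminus A)-\F_0(\Omega)$, and $\lambda^+$ into $-\lambda^-$. So $\lambda^->-\infty$, and (ii) will follow from (i). The choice $A=\Omega$ shows that $\lambda^-\le-\F_0(\Omega)/|\Omega|\le\lambda^+$.

\smallskip\noindent\textbf{Proof of (i).}
For large $k$, every $A\subset\Omega$ of positive measure satisfies
\[
\F_{s_k}(A)+\tau_{s_k}|A|\ge\big(\tau_{s_k}-\lambda^+-\eta(s_k)\big)|A|>0 .
\]
By \eqref{ident}, the only minimizer is $E_0$.

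\smallskip\noindent\textbf{Proof of (iii).}
Let $A_k:=E_k\cap\Omega$. By Theorem \ref{uniform}, these sets have uniformly bounded perimeter on compact subsets of $\Omega$. Hence, up to a subsequence, $\chi_{A_k}\to\chi_A$ in $L^1(\Omega)$ and almost everywhere. By Fatou's lemma,
\begin{equation}\label{lsc}
\F_0(A)+\tau|A|\le\liminf_{k\to\infty}\big(\F_{s_k}(A_k)+\tau_{s_k}|A_k|\big).
\end{equation}
For $w:\Omega\to[0,1]$ set
\[
\F_s(w):=\frac12\int_\Omega\int_\Omega|w(x)-w(y)|K_s(x-y)\,dx\,dy+\int_\Omega wV_s=\int_0^1\F_s(\{w>t\})\,dt,
\]
where the equality is the generalized coarea formula. Since $A_k$ is a minimizer,
\[
\F_{s_k}(A_k)+\tau_{s_k}|A_k|\le\F_{s_k}(w)+\tau_{s_k}\int_\Omega w .
\]
If $w$ is Lipschitz, we can pass to the limit in the right-hand side. By \eqref{lsc},
\begin{equation}\label{lip}
\F_0(A)+\tau|A|\le\F_0(w)+\tau\int_\Omega w .
\end{equation}

Now let $A'\subset\Omega$ with $\F_0(A')<\infty$. Let $u:=\chi_{A'}$, let $w_j$ be its standard mollifications, and write $\Delta_zu:=u(\cdot+z)-u$. Since $\Ll_0(A',\Omega\setminus A')$ and $\Ll_0(\Omega,B_{2R}\setminus\Omega)$ are finite,
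\[
\int_{B_R}\|\Delta_zu\|_{L^1(\Rn)}\frac{dz}{|z|^n}<\infty .
\]
Moreover, $\|\Delta_z(w_j-u)\|_{L^1}$ is at most $2\|\Delta_zu\|_{L^1}$, and it tends to $0$ as $j\to\infty$. By dominated convergence, $\F_0(w_j)\to\F_0(A')$. Taking $w=w_j$ in \eqref{lip}, we see that $A$ minimizes $\F_0+\tau|\cdot|$.

If $\tau<\lambda^+$, then by the definition of $\lambda^+$ some set has less energy than $\emptyset$, so $|A|>0$. In the same way, $|A|<|\Omega|$ if $\tau>\lambda^-$.

Finally, suppose that, along a subsequence, $x_k\in\partial E_k$ and $x_k\to x\in\Omega$. The density estimates \eqref{dens} pass to the limit, so $x\in\partial A$. Conversely, let $x\in\partial A$ and $B_t(x)\subset\Omega$. For large $k$ both $E_k$ and $\C E_k$ have positive measure in $B_t(x)$, and so this ball meets $\partial E_k$. These two facts give the local Hausdorff convergence, and the proof is complete.
\end{proof}

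\end{document}
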